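# Horocycle return maps of translation surfaces are mixing of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaps between slopes of saddle connections are governed by the return map of the horocycle flow to the surfaces that have a short horizontal saddle connection. For the torus this is the Boca–Cobeli–Zaharescu (BCZ) map, which was recently shown to be mixing. For general Veech surfaces only weak mixing was known. We prove that the return map is mixing of all orders for every ergodic $\mathrm{SL}(2,\mathbb R)$-invariant probability measure on every stratum. We also prove a logarithmic rate of mixing, which is new even for the BCZ map.

## 1. Introduction

### Setting

Let $G=\mathrm{SL}(2,\mathbb R)$ and

$$h_t=\begin{pmatrix}1&0\\-t&1\end{pmatrix},\qquad d_r=\begin{pmatrix}r&0\\0&1/r\end{pmatrix},\qquad u_\beta=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.$$

A *Siegel system* $(X,\mu,\Lambda)$, in the spirit of [V], consists of:

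- a Borel action of $G$ on a standard Borel space $X$, with an ergodic invariant probability measure $\mu$;
- a Borel assignment of sets $\Lambda(x)\subset\mathbb R^2\setminus\{0\}$, each finite in bounded regions, such that $\Lambda(gx)=g\Lambda(x)$ and $0<\int\#(\Lambda(x)\cap B(0,1))\,d\mu<\infty$.

The main example is a stratum of translation surfaces with any ergodic $G$-invariant probability measure, where $\Lambda(x)$ is the set of holonomy vectors of saddle connections [V, EMa]. This includes the Masur–Veech measures and the closed orbit of every Veech surface. The spaces of unimodular lattices and of affine unimodular lattices are also examples.

The set
$$\Omega=\{x\in X:\Lambda(x)\text{ meets }(0,1]\times\{0\}\}$$
is a Poincaré section for $h_t$. Let $T$ be the return map, $R$ the return time, and $m$ the induced $T$-invariant probability measure (see §2). For unimodular lattices, Athreya and Cheung [AC] identified $T$ with the map of [BCZ],
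$$(a,b)\mapsto\Big(b,\Big\lfloor\frac{1+a}b\Big\rfloor b-a\Big)\quad\text{on }\{0<a,b\le1,\ a+b>1\}.$$

### Previous results

Mixing does not pass from a flow to its return maps. Athreya and Cheung proved that the BCZ map is ergodic and asked whether it is mixing. The best results known to me are the following.

- Cheung and Quas [CQ] proved that the BCZ map is weakly mixing.
- Artiles [Ar] extended weak mixing to Veech surfaces.
- Artiles, Best and Bordignon [ABB] proved in October 2026 that the BCZ map is mixing. Their theorem gives no rate. Its proof uses Schmidt's pair formula for primitive lattice points and estimates for Euler's function.

For other invariant measures on strata I know of nothing beyond ergodicity. A recent preprint [O] asserts that mixing always implies mixing of all orders, which with [ABB] would give all orders for the BCZ map. We do not use it.

### New results

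**Theorem A.** *For every Siegel system, $T$ is mixing of all orders. That is, for bounded measurable $f_0,\dots,f_d$ and $0=n_0<n_1<\dots<n_d$,*
$$\int\prod_{i=0}^df_i\circ T^{n_i}\,dm\longrightarrow\prod_{i=0}^d\int f_i\,dm\qquad\text{as }\min_i(n_i-n_{i-1})\to\infty .$$

For a rate we need two further hypotheses.

**(H1)** For some $q>1$, the function $\#(\Lambda(x)\cap B)$ is in $L^q(\mu)$ for every ball $B$.

**(H2)** There are $C,\delta>0$ such that, for real $\varphi$ of mean zero,
$$\Big|\int\varphi\cdot\varphi\circ h_t\,d\mu\Big|\le C(1+|t|)^{-\delta}(\|\varphi\|_2+\|\partial\varphi\|_2)^2,$$
where $\partial$ is the derivative along $\mathrm{SO}(2)$.

Both are classical for the space of lattices. They also hold for every ergodic invariant probability measure on a stratum. Hypothesis (H1) is in [EMa, §5]. The action has a spectral gap by [AG] and [EMi], and this gives (H2) by summing the bounds of [CHH] over $\mathrm{SO}(2)$-types.

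Let $P$ be the group of upper triangular matrices in $G$ with positive diagonal. Let $A\ge1$ and $0<\alpha\le1$. Call a measurable $f:\Omega\to[-1,1]$ *$(A,\alpha)$-regular* if for each $\epsilon\in(0,1)$ there is a set $B_\epsilon$ with $m(B_\epsilon)\le A\epsilon^\alpha$ such that
$$|f(p\omega)-f(\omega)|\le A\epsilon^\alpha\quad\text{whenever }\omega\in\Omega\setminus B_\epsilon,\ p\in P,\ \|p-I\|\le\epsilon,\ p\omega\in\Omega .$$

On the BCZ triangle, the matrix $p$ with top row $(r,\beta)$ acts locally by $(a,b)\mapsto(ra,rb+\beta/a)$. Hence Hölder functions bounded by $1$ are regular, and so are indicators of polygons.

**Theorem B.** *Assume (H1) and (H2). Given $A$ and $\alpha$, there are $C,c>0$ such that for all $(A,\alpha)$-regular $f_0,f_1$ and all $n\ge2$,*
$$\Big|\int f_0\cdot f_1\circ T^n\,dm-\int f_0\,dm\int f_1\,dm\Big|\le C(\log n)^{-c}.$$

I do not claim that this rate is sharp.

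To apply these theorems to gaps, put
$$\mathcal G(t)=m(R\le t),\qquad \mathcal G_{n_0,\dots,n_d}(t_0,\dots,t_d)=m(R\circ T^{n_i}\le t_i\text{ for all }i).$$
For a Veech surface, $\mathcal G$ is the slope gap distribution of [UW, KSW]. Fu and Sanchez [FS, Theorem 2] show that for Masur–Veech almost every surface, $\mathcal G_{n_0,\dots,n_d}$ is the limiting joint distribution of the rescaled gaps between saddle connection directions, taken at index offsets $n_0,\dots,n_d$.

**Corollary C (distant gaps are independent).** *For every Siegel system,*
$$\mathcal G_{n_0,\dots,n_d}(t_0,\dots,t_d)\to\prod_i\mathcal G(t_i)\qquad\text{as }\min_i(n_i-n_{i-1})\to\infty.$$
*Under (H1) and (H2), $\ \sup_{t,t'}|\mathcal G_{0,n}(t,t')-\mathcal G(t)\mathcal G(t')|\le C(\log n)^{-c}$.*

### Method and credit

The geometric input comes from Kumanduri, Sanchez and Wang [KSW]. They choose coordinates on the section adapted to a second saddle connection. They then represent each vector $w$ by the strip $0<aw_1+bw_2\le1$ of parameters where it competes to give the first return.

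We do this for all returns at once, adapting the coordinates to the returning vector. The rank of that vector is then one plus a count of strips, and it is monotone in both coordinates (Lemma 2). Monotonicity turns the ergodic theorem into a sharp pair correlation bound at arbitrarily small scales. This replaces the explicit counting in [CQ, Ar, ABB], and it needs no second moment of $\Lambda$.

The use of self-similarity and of a single skipped return is due to Cheung and Quas. The empty-window estimate and the decomposition by the number of skipped returns appear, for the BCZ map, in [ABB]. Our averaging over the geodesic direction, with induction on the order, is modelled on Marcus's argument for the horocycle flow [M].

Throughout, $C$ and $c$ denote positive constants that may change from line to line. We write $\mathcal A_Jf=\frac1J\sum_{j=0}^{J-1}f\circ T^j$.

## 2. The section

Keep only the shortest vector of $\Lambda(x)$ on each ray from the origin. This changes neither $\Omega$ nor $T$, and it preserves all the hypotheses.

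The times $t$ with $h_tx\in\Omega$, which we call *visits*, are the slopes of the vectors of $\Lambda(x)$ in $(0,1]\times\mathbb R$. They form a locally finite set.

Put $\mathbf e=(1,0)$ and $Y=\{y\in X:\mathbf e\in\Lambda(y)\}$. Each $\omega\in\Omega$ is uniquely $d_ay$ with $a=a(\omega)\in(0,1]$ and $y\in Y$.

**Lemma 1.** *There are $\kappa>0$ and a $(u_\beta)$-invariant probability measure $\pi$ on $Y$ such that $m=2a\,da\otimes\pi$ satisfies, for Borel $\Phi\ge0$,*
$$\int_X\sum_{t:\,h_tx\in\Omega}\Phi(h_tx,t)\,d\mu(x)=\kappa\int_{\mathbb R}\int_\Omega\Phi(\omega,t)\,dm\,dt.\tag{1}$$

*Proof.* The measure $\int\sum_{v\in\Lambda(x)}\delta_{(x,v)}\,d\mu$ is $G$-invariant. Its projection to $\mathbb R^2\setminus\{0\}$ is invariant and locally finite, so it equals $2\kappa\,dv$ for some $\kappa>0$. Disintegrate over this projection to get probability measures $\mu_v$ carried by $\{x:v\in\Lambda(x)\}$.

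For each $g$ we have $g_*\mu_v=\mu_{gv}$ for almost every $v$. So the map $g\mapsto(g^{-1})_*\mu_{g\mathbf e}$ is almost everywhere unchanged by each left translation. By Fubini it is almost everywhere equal to one measure $\pi$, which is carried by $Y$. Replacing $g$ by $gu_\beta$ shows that $\pi$ is $u_\beta$-invariant.

Thus $\mu_v=g_*\pi$ for almost every $v$ and any $g$ with $g\mathbf e=v$. For $v=(a,at)$ take $g=h_{-t}d_a$. Since $dv=a\,da\,dt$, we obtain (1). ∎

The flow $h_t$ is ergodic by Moore's theorem, so almost every orbit has visits unbounded in both directions. Formula (1) says that $m$ is the normalized cross-section measure. By the standard theory of suspension flows, $T$ is invertible, preserves $m$, is ergodic, and has $\int R\,dm=1/\kappa$.

Define the *depth* $\sigma(\omega)=-\log a(\omega)$. For $s\ge0$ put
$$\Omega_s=\{\sigma\ge s\},\qquad \phi_s\omega=d_{e^{-s}}\omega .$$
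The map $\phi_s:\Omega\to\Omega_s$ is a bijection that sends $m$ to $m_s=e^{2s}m|_{\Omega_s}$. Let $T_s$ be the map induced by $T$ on $\Omega_s$. Since $d_rh_t=h_{t/r^2}d_r$,
$$\phi_s\circ T=T_s\circ\phi_s .\tag{2}$$

For $f\in L^1(m)$ we have $\|f\circ\phi_s-f\|_1\to0$ as $s\to0$. This is clear for $f=f'(a)f''(y)$ with $f'$ continuous on $[0,1]$, and it follows in general by density.

Finally, define
$$Z_{s,n}(\omega)=\#\{1\le j\le n:\sigma(T^j\omega)<s\}.$$
This is nondecreasing in $s$ and in $n$. Since $m(\sigma<s)=1-e^{-2s}\le 2s$,
$$\int Z_{s,n}\,dm\le2sn.\tag{3}$$

## 3. Strips and monotonicity

**Lemma 2.** *For each $n\ge1$ there is a function $H_n:(0,1]^2\to[0,\infty]$, nondecreasing in each variable, such that for Borel $\Phi\ge0$,*
$$\sum_{k=1}^n\int\Phi\big(a(\omega),a(T^k\omega)\big)\,dm=\iint\Phi(a,b)H_n(a,b)\,da\,db .$$

*Proof.* Let $Y_0$ be the set of $z\in Y$ for which $\Lambda(z)$ contains a vector $(0,\ell)$ with $\ell=\ell(z)>0$. A pair $(y,v)$ with $y\in Y$, $v\in\Lambda(y)$ and $v_2>0$ can be written uniquely as
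$$y=u_\beta z,\qquad v=(\beta\ell,\ell),\qquad (z,\beta)\in Y_0\times\mathbb R .$$

Let $\mathsf M$ be the measure $\int\sum_v\delta_{(y,v)}\,d\pi(y)$ on such pairs. It is $\sigma$-finite. By Lemma 1 it is invariant under translations in $\beta$.

Put $\nu(E)=\mathsf M(E\times[0,1])$. For $F\ge0$, Tonelli's theorem and invariance give
$$\int F\,d\mathsf M=\iint F(z,\beta)1_{[0,1]}(\beta-\tau)\,d\mathsf M\,d\tau=\iint F(z,\beta+\tau)1_{[0,1]}(\beta)\,d\mathsf M\,d\tau=\iint F(z,\tau)\,d\tau\,d\nu .$$
Taking $F$ positive and integrable shows that $\nu$ is $\sigma$-finite. So $\mathsf M=\nu\otimes d\beta$.

Now let $\omega=d_ay$ and put $b=a\beta\ell$. Then
$$\omega=\begin{pmatrix}a&b/\ell\\0&1/a\end{pmatrix}z,\qquad 2a\,da\,d\beta=\frac2\ell\,da\,db .$$
The vector $d_av$ has first coordinate $b$. It therefore gives a positive-time visit $T^k\omega$ exactly when $0<b\le1$, and in that case $a(T^k\omega)=b$.

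The earlier positive-time visits come from the vectors of $\Lambda(z)$ in the open first quadrant whose strips contain $(a,b)$. Hence
$$k=k_z(a,b)=1+\#\{w\in\Lambda(z):w_1,w_2>0,\ aw_1+bw_2/\ell\le1\}.$$
This is nonincreasing in $a$ and in $b$. The lemma follows with
$$H_n(a,b)=\int_{Y_0}\frac{2}{\ell(z)}\,1_{\{k_z(a,b)\le n\}}\,d\nu(z).\qquad∎$$

Put $\eta_n=H_n(\frac12,\frac12)$. Integrating $H_n$ over $[\frac12,1]^2$ gives $\eta_n\le4n$.

For a sharper bound, let $0<\theta\le\frac12$ and $E_\theta=\{\frac12<a\le\frac12+\theta\}$, so that $m(E_\theta)=\theta(1+\theta)$. Monotonicity gives $\theta^2\eta_n\le\sum_{k=1}^nm(E_\theta\cap T^{-k}E_\theta)$. Therefore
$$\frac{\eta_n}n\le(1+\theta)^2+\theta^{-2}\,\|\mathcal A_n1_{E_\theta}-m(E_\theta)\|_1 .\tag{4}$$
By the ergodic theorem, $\limsup\eta_n/n\le1$. Consequently
$$\Delta_n:=\max\Big\{0,\ \frac2{n^2}\sum_{j=1}^{n-1}\eta_j-1\Big\}\longrightarrow0 .$$

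**Lemma 3.** *The following hold with an absolute constant $C$.*

*(a) For $0\le s<s'\le1$,*
$$m(Z_{s',n}=Z_{s,n})\le C\Big(\frac1{n(s'-s)}+s'+\Delta_n\Big).$$

*(b) Let $1\le K\le n/2$. For $\omega$ outside a set of measure at most $C(1/K+K/n+\Delta_n)$,*
$$\mathrm{Leb}\{s\in[0,2K/n]:Z_{s,n}(\omega)=1\}\ge K^{-4}/n .$$

*Proof.* Put $\Omega'=\{a\le\frac12\}$ and $\omega'=\phi_{\log2}\,\omega$. The point $\omega'$ has law $4m|_{\Omega'}$. By (2), its $j$th return to $\Omega'$ has $a$-coordinate $a(T^j\omega)/2$.

(a) Let $I=(e^{-s'}/2,e^{-s}/2]$ and $W=\sum_{j=1}^n1_I\circ a\circ T^j$. If $Z_{s',n}(\omega)=Z_{s,n}(\omega)$, then $W(\omega')=0$. So it suffices to bound $m(W=0)$.

The mean $\overline W=\int W\,dm$ is at least $ne^{-s'}|I|$. By Lemma 2, and since $I\subset(0,\frac12]$,
$$\int W(W-1)\,dm=2\sum_{j=1}^{n-1}\iint_{I\times I}H_j\le n^2|I|^2(1+\Delta_n)\le e^{2s'}(1+\Delta_n)\overline W^{\,2}.$$
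Chebyshev's inequality gives
$$m(W=0)\le1/\overline W+e^{2s'}(1+\Delta_n)-1.$$
Since $|I|\ge c(s'-s)$, this proves (a).

(b) Let $\sigma_*$ be the least of the depths $\sigma(T^j\omega)$, $1\le j\le n$. By (a) with $s=0$ and $s'=K/n$, we may assume $\sigma_*<K/n$. Then $Z_{s,n}=1$ for all $s\in(\sigma_*,\sigma_*+K^{-4}/n]$, unless two of these depths lie in $[0,2K/n]$ and differ by at most $K^{-4}/n$.

In that event, two of the first $n$ returns of $\omega'$ to $\Omega'$ have their pair of $a$-coordinates in a fixed set $S\subset(0,\frac12]^2$ of area at most $CK^{-3}n^{-2}$.

By Kac's lemma the $n$th return time of $\omega'$ has mean $4n$. It thus exceeds $Kn$ with probability at most $4/K$. The expected number of pairs $1\le i<j\le Kn$ with $(a(T^i\omega'),a(T^j\omega'))\in S$ is at most
$$4\sum_{j<Kn}\iint_SH_j\le4|S|\sum_{j<Kn}4j\le C/K .\qquad∎$$

## 4. Proof of Theorem A

Self-similarity lets us shift the times in a correlation by the random amounts $Z_{s,n_i}$.

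**Lemma 4.** *Let $f_0,\dots,f_d$ be complex functions with $|f_i|\le1$. Let $0=n_0<\dots<n_d=n$ and $0\le s\le1$. Then*
$$\Big|\int\prod_if_i(T^{n_i}\omega)\,dm-\int\prod_if_i(T^{n_i+Z_{s,n_i}(\omega)}\omega)\,dm\Big|\le\sum_i\|f_i\circ\phi_s-f_i\|_1+C_d\,s\sqrt n .$$

*Proof.* Replacing each $f_i$ by $f_i\circ\phi_s$ in the first integral costs at most the sum on the right. By (2), the resulting integral is $\int\prod_if_i\circ T_s^{n_i}\,dm_s$. The measures $m_s$ and $m$ differ by at most $4s$ in total variation.

Let $\omega\in\Omega_s$, $k\le n$ and $Z=Z_{s,k}(\omega)$. Exactly $k-Z$ of the points $T\omega,\dots,T^k\omega$ lie in $\Omega_s$. Hence $T_s^k\omega=T^{k+Z}\omega$, provided that $Z\le\sqrt n$ and that $T^j\omega\in\Omega_s$ for $k<j\le k+\sqrt n$. By (3), these conditions fail on a set of measure at most $4s\sqrt n$. Apply this with $k=n_1,\dots,n_d$. ∎

**Weak mixing.** Suppose $\psi\circ T=\zeta\psi$ with $\psi\neq0$. By ergodicity we may assume $|\psi|=1$. Fix $K$ large. Lemma 4 with $f_0=\bar\psi$ and $f_1=\psi$ gives
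$$\sup_{s\le2K/n}\Big|\int(1-\zeta^{Z_{s,n}})\,dm\Big|\to0\qquad(n\to\infty).$$
The integrand has nonnegative real part, equal to $\frac12|1-\zeta|^2$ where $Z_{s,n}=1$. By Lemma 3(b), the average of $m(Z_{s,n}=1)$ over $s\in[0,2K/n]$ is at least $K^{-5}/4$ for large $n$. Hence $\zeta=1$, and $T$ is weakly mixing.

For real $f$ with $|f|\le1$, put
$$\rho_f(k)=\int f\cdot f\circ T^k\,dm,\qquad \gamma_f(L)=\frac1L\sum_{|k|\le L}|\rho_f(k)| .$$
If $f$ has mean zero, weak mixing gives $\gamma_f(L)\to0$.

**Lemma 5.** *Let $K,M$ be positive integers with $KM\le n$, and put $s_l=lK/n$. Then*
$$\frac1{M^2}\sum_{l,l'=1}^M\int|\rho_f(Z_{s_l,n}-Z_{s_{l'},n})|\,dm\le C\Big(\frac1K+\frac{KM}n+\Delta_n\Big)+K^2\gamma_f(K^2M).$$

*Proof.* By (3), we have $Z_{s_M,n}\le K^2M$ outside a set of measure at most $2/K$.

Call $l'$ *good* for $\omega$ if $Z_{s_{l'},n}>Z_{s_{l'-1},n}$. By Lemma 3(a), the expected proportion of indices that are not good is at most $C(1/K+KM/n+\Delta_n)$.

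Distinct good indices give distinct values of $Z_{s_{l'},n}$. So if $Z_{s_M,n}\le K^2M$, then for each $l$ the sum over good $l'$ is at most $K^2M\gamma_f(K^2M)$. ∎

**The induction.** We prove Theorem A by induction on $d$. The case $d=0$ is trivial. By linearity and the induction hypothesis, we may assume that the $f_i$ are real, that $|f_i|\le1$, and that $\int f_d\,dm=0$.

Write $n=n_d$ and $\mathcal I=\int\prod_if_i\circ T^{n_i}\,dm$. We must show $\mathcal I\to0$. Fix $K$ and $M$, put $s_l=lK/n$, and define
$$\Psi_l(\omega)=\prod_{i=1}^df_i\big(T^{n_i+Z_{s_l,n_i}(\omega)}\omega\big).$$
Average Lemma 4 over $s_1,\dots,s_M$ and apply Cauchy–Schwarz to remove $f_0$. This gives
$$|\mathcal I|^2\le\frac1{M^2}\sum_{l,l'}\int\Psi_l\Psi_{l'}\,dm+o(1).\tag{5}$$

We claim that
$$\int\Psi_l\Psi_{l'}\,dm=\int\prod_{i=1}^d\rho_{f_i}(Z_{s_l,n_i}-Z_{s_{l'},n_i})\,dm+o(1).\tag{6}$$

To prove this, partition $\Omega$ into the sets
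$$E=\{Z_{s_l,n_i}=k_i\text{ and }Z_{s_{l'},n_i}=k_i'\text{ for }1\le i\le d\}.$$
All these counts are at most $Z_{s_M,n}$, whose mean is at most $2KM$. So a fixed finite family of labels $(k_i,k_i')_i$ covers all but an arbitrarily small measure, uniformly in the $n_i$. It therefore suffices to prove (6) with both integrals restricted to $E$, for one fixed label. Put
$$F_i=(f_i\circ T^{k_i})(f_i\circ T^{k_i'}),\qquad F=\prod_{i=1}^dF_i\circ T^{n_i},\qquad \xi=\prod_{i=1}^d\int F_i\,dm .$$
On $E$, the two integrands in (6) equal $F$ and $\xi$ respectively.

We have $Z_{s,k}(T\omega)=Z_{s,k}(\omega)$ unless $T\omega$ or $T^{k+1}\omega$ has depth less than $s$. Thus $m(E\triangle T^{-j}E)\le2(d+1)js_M$. Averaging the identity $\int_EF=\int_{T^{-j}E}F\circ T^j$ over $0\le j<J$ gives
$$\Big|\int_EF\,dm-\xi\,m(E)\Big|\le2(d+1)Js_M+\|\mathcal A_JF-\xi\|_1 .\tag{7}$$

Fix $J$. The first term on the right tends to $0$. For the second, expand $\|\mathcal A_JF-\xi\|_2^2$. Each nonconstant term is a correlation of $d$ fixed functions at the times $n_1,\dots,n_d$. By the induction hypothesis,
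$$\|\mathcal A_JF-\xi\|_2\longrightarrow\Big\|\frac1J\sum_{j<J}(F_1\otimes\dots\otimes F_d)\circ(T\times\dots\times T)^j-\xi\Big\|_{L^2(m^{\otimes d})}.$$
By weak mixing, $T\times\dots\times T$ is ergodic, so the right side tends to $0$ as $J\to\infty$. This proves (6).

In (6), bound the factors with $i<d$ by $1$. Then (5) and Lemma 5 give
$$\limsup|\mathcal I|^2\le C/K+K^2\gamma_{f_d}(K^2M).$$
Let $M\to\infty$ and then $K\to\infty$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Assume (H1) and (H2), with $\delta<1$ without loss of generality. Constants may depend on the system and on $\alpha$. From Lemma 8 onward they may also depend on $A$.

**Lemma 6.** *If $f$ is $(A,\alpha)$-regular and $k\ge1$, then $f\circ T^k$ is $(CAk,\alpha/4)$-regular.*

*Proof.* We may assume that $\epsilon$ is small. Put $s=\epsilon^{1/2}$ and $t=\sum_{j<k}R(T^j\omega)$. Discard those $\omega$ for which
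$$t>\epsilon^{-1/4},\quad\text{or}\quad Z_{s,k}(\omega)>0,\quad\text{or}\quad Z_{s,k}(\phi_s\omega)>0,\quad\text{or}\quad T^k\omega\in B_{\sqrt\epsilon}.$$
By Markov's inequality and (3), they have measure at most $CAk\epsilon^{\alpha/4}$. For the remaining $\omega$, no vector of $\Lambda(\omega)$ with slope in $(0,t]$ has first coordinate in $(e^{-s},e^s]$.

Let $p\in P$ have top row $(r,\beta)$, with $\|p-I\|\le\epsilon$ and $p\omega\in\Omega$. It multiplies the first coordinate of a vector of slope $\tau\in[0,t]$ by
$$r+\beta\tau=1+O(\epsilon^{3/4})\in(e^{-s},e^s).$$
It also maps the sector of slopes $[0,t]$ onto the sector of slopes $[0,t']$, preserving order, where
$$t'=\frac{t}{r(r+\beta t)}.\tag{8}$$

So the first $k$ returns of $p\omega$ come from the images of the vectors that give the first $k$ returns of $\omega$. Hence $T^kp\omega=p'T^k\omega$, where $p'=h_{t'}ph_{-t}\in P$ has top row $(r+\beta t,\beta)$. Since $\|p'-I\|\le\sqrt\epsilon$, we get $|f(T^kp\omega)-f(T^k\omega)|\le A\epsilon^{\alpha/2}$. ∎

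**Lemma 7.** *If $F$ is $(A,\alpha)$-regular, then $\|\mathcal A_JF-\int F\,dm\|_1\le CAJ^{-c}$.*

*Proof.* We may assume that $J$ is large. Let $N_L(x)$ be the number of visits of $x$ in $(0,L]$. Fix a smooth $\chi\ge0$ supported in $(0,1)$ with integral $1$, and define
$$\widehat F(x)=\sum_{t:\,h_tx\in\Omega}\chi(t)F(h_tx).$$
Then $|\widehat F|\le CN_1\in L^q(\mu)$, and $\int\widehat F\,d\mu=\kappa\int F\,dm$ by (1).

*Smoothing.* Let $g$ be a rotation through an angle at most $\epsilon$, with $\epsilon$ small. Suppose $v\in\Lambda(x)$ has slope $t\in[-1,2]$ and $gv$ has slope $t'$. Then $|t-t'|\le C\epsilon$ and $h_{t'}gx=p\,h_tx$, where $p=h_{t'}gh_{-t}\in P$ satisfies $\|p-I\|\le C\epsilon$.

So the terms of $\widehat F(x)$ and $\widehat F(gx)$ match up to $CA\epsilon^\alpha$, apart from visits lying in $B_{C\epsilon}$ or in $\{a>1-C\epsilon\}$. By (1) and the invariance of $\mu$,
$$\|\widehat F\circ g-\widehat F\|_1\le CA\epsilon^\alpha .$$
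Truncate $\widehat F$ at $\pm1/\epsilon$, and average it over rotations against a smooth kernel of width $\epsilon$. The result $\varphi$ satisfies
$$\|\varphi-\widehat F\|_1\le C(A\epsilon^\alpha+\epsilon^{q-1}),\qquad \|\varphi\|_2+\|\partial\varphi\|_2\le C\epsilon^{-2}.$$

*Averages along the flow.* By (H2),
$$\Big\|\frac1L\int_0^L\varphi\circ h_t\,dt-\int\varphi\,d\mu\Big\|_2\le C\epsilon^{-2}L^{-\delta/2}.$$
Take $\epsilon=L^{-\delta/8}$. The integral $\int_0^L\widehat F(h_tx)\,dt$ differs from the sum of $F$ over the visits in $(0,L]$ by at most the number of visits in $(0,1]\cup(L,L+1]$. That number has mean $2\kappa$. Hence
$$\int_X\Big|\sum_{0<t\le L,\ h_tx\in\Omega}F(h_tx)-\kappa L\int F\,dm\Big|\,d\mu\le CAL^{1-c}.\tag{9}$$

*Passing to the section.* Take $L=J/\kappa$. With $F=1$, (9) gives $\|N_L-J\|_1\le CJ^{1-c}$. Let $\Theta=|\mathcal A_JF-\int F\,dm|$, and let $x^+\in\Omega$ be the point of the first positive-time visit of $x$. Combining the two estimates gives $\int\Theta(x^+)\,d\mu\le CAJ^{-c}$.

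Now $\Theta\le2$ and $|\Theta\circ T-\Theta|\le2/J$. Apply (1) over the time interval $(0,1]$, and split according to whether $N_1\le D$. This gives
$$\kappa\int\Theta\,dm\le D\int\Theta(x^+)\,d\mu+\frac{2D^2}J+2\int_{N_1>D}N_1\,d\mu .$$
The last term is $O(D^{1-q})$. Take $D$ to be a small power of $J$. ∎

The functions $1_{E_\theta}$ in (4) are $(C,1)$-regular uniformly in $\theta$. Taking $\theta$ to be a small negative power of $n$ gives
$$\Delta_n\le Cn^{-c}.\tag{10}$$

Next we make weak mixing quantitative.

**Lemma 8.** *If $f$ is $(A,\alpha)$-regular with mean zero, then $\gamma_f(L)\le C(\log L)^{-c}$ for $L\ge2$.*

*Proof.* For $|\zeta|=1$, let $V$ be the unitary operator $F\mapsto\bar\zeta\,F\circ T$, and put $\mathcal A^\zeta_J=\frac1J\sum_{j<J}V^j$. We show that there is $C_1\ge4$ such that, for all small $\epsilon$ and with $Q=\lceil\epsilon^{-C_1}\rceil$,
$$\|\mathcal A_L^\zeta f\|_2<2\epsilon\qquad\text{for all }\zeta\text{ and all }L\ge Q^{9Q^2}.\tag{11}$$

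Suppose (11) fails for some $\zeta$ and $L$. Since $\|\mathcal A^\zeta_Lf-\mathcal A^\zeta_L\mathcal A^\zeta_Jf\|_2\le J/L$,
$$\|\mathcal A^\zeta_Jf\|_2\ge\epsilon\qquad\text{for all }J\le Q^{8Q^2}.\tag{12}$$
By Lemma 7, $\|\mathcal A^\zeta_Jf\|_2\le J|1-\zeta|+CJ^{-c}$. Taking $J$ to be a suitable power of $1/\epsilon$ yields
$$|1-\zeta|\ge\epsilon^{C_0},\tag{13}$$
where $C_0$ does not depend on $C_1$.

*An approximate eigenfunction.* Consider the spectral measure of $f$ for $V$, as a measure in $\vartheta\in(-\pi,\pi]$. Its mass is at most $1$. The sets
$$\{Q^{-4i-3}<|\vartheta|\le Q^{-4i+1}\},\qquad Q^2<i\le2Q^2,$$
are disjoint, so one of them has mass at most $Q^{-2}$. For that $i$ put
$$J=Q^{4i},\qquad n=Q^2J,\qquad \psi=\mathcal A^\zeta_Jf .$$
Then $|\psi|\le1$, and $\|\psi\|_2\ge\epsilon$ by (12).

For $|\vartheta|\le Q^{-3}/J$ we have $|e^{\mathrm in\vartheta}-1|\le1/Q$. For $|\vartheta|>Q/J$ the multiplier of $\mathcal A^\zeta_J$ is at most $\pi/Q$ in modulus. The remaining range has mass at most $Q^{-2}$. Hence
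$$\|\psi\circ T^n-\zeta^n\psi\|_2\le C/Q.\tag{14}$$
Telescoping also gives the pointwise bound
$$|\psi\circ T^k-\zeta^k\psi|\le2k/J\qquad(k\ge0).\tag{15}$$

*Applying self-similarity.* Let $s\le Q/n$, so that $sJ\le1/Q$ and $s\sqrt n\le J^{-1/2}$. By (2), we have $T^j\phi_s\omega=\phi_sT^j\omega$ for all $j\le J$ unless $Z_{s,J}(\phi_s\omega)>0$. Therefore
$$\|\psi\circ\phi_s-\psi\|_1\le C(s^\alpha+sJ)\le C/Q .$$

Apply Lemma 4 to $\bar\psi$ and $\psi$. Use (15) with $k=Z_{s,n}$, whose mean is at most $2Q$, and then use (14). We obtain
$$\Big|\int(1-\zeta^{Z_{s,n}})|\psi|^2\,dm\Big|\le C/Q .$$
Taking real parts gives
$$|1-\zeta|^2\int_{\{Z_{s,n}=1\}}|\psi|^2\,dm\le C/Q\qquad(s\le Q/n).\tag{16}$$

*The contradiction.* Put $K=\epsilon^{-3}$, so that $2K\le Q$. By (10), the exceptional set in Lemma 3(b) has measure at most $\epsilon^2/2$ when $\epsilon$ is small. The integral of $|\psi|^2$ over its complement is then at least $\epsilon^2/2$. Integrating (16) over $s\in[0,2K/n]$ and using (13) gives
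$$\epsilon^{2C_0}\cdot\frac{\epsilon^2}2\cdot K^{-4}\le\frac{CK}Q .$$
Thus $Q\le C\epsilon^{-2C_0-17}$. For $C_1=2C_0+18$ and small $\epsilon$ this is false, which proves (11).

It follows from (11) that $\sup_\zeta\|\mathcal A^\zeta_Lf\|_2\le C(\log L)^{-c}$. Now
$$L\|\mathcal A^\zeta_Lf\|_2^2=\sum_{|k|<L}(1-|k|/L)\,\bar\zeta^k\rho_f(k).$$
Integrating in $\zeta$ against the spectral measure of $f$ for $T$ gives
$$\sum_{|k|<L}(1-|k|/L)\,\rho_f(k)^2\le CL(\log L)^{-c}.$$
Replace $L$ by $2L$ and apply Cauchy–Schwarz. ∎

**End of the proof of Theorem B.** After replacing $f_1$ by $\frac12(f_1-\int f_1\,dm)$, we may assume that it has mean zero. Let $n$ be large. We repeat the argument of §4 with $d=1$, taking
$$M=\lceil\exp\sqrt{\log n}\,\rceil,\qquad K\le M.$$
Every fixed power of $M$ is $n^{o(1)}$. By Lemma 4 and regularity, the error in (5) is $O(n^{-c})$.

In (6), discard the set $\{Z_{s_M,n}>M^3\}$, which has measure at most $2/M$. The rest of $\Omega$ is covered by the at most $(M^3+1)^2$ sets $E$ with $k_1,k_1'\le M^3$. For each of them, $F_1$ is $(CM^3,\alpha/4)$-regular by Lemma 6, because regularity constants add under products.

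Take $J=\lceil\sqrt n\,\rceil$. Since $F=F_1\circ T^n$, Lemma 7 bounds the right side of (7) by $CM^3n^{-c}$. The total error in (6) is therefore $O(1/M+M^9n^{-c})=O(1/M)$.

Lemma 5, Lemma 8 and (10) now give
$$|\mathcal I|^2\le C/K+CK^2(\log M)^{-c}.$$
Choosing $K=\lceil(\log M)^{c/3}\rceil$ proves Theorem B. ∎

## 6. Proof of Corollary C

The first statement is Theorem A with $f_i=1_{\{R\le t_i\}}$.

For the second, by Theorem B it suffices to show that $1_{\{R\le t\}}$ is regular uniformly in $t$. We have $R(\phi_s\omega)=e^{2s}R(\omega)$ unless $Z_{s,1}(\phi_s\omega)>0$. Also, $m_s$ is within $4s$ of $m$ in total variation. Hence
$$m(t<R\le e^{2s}t)\le Cs\qquad\text{for all }t>0,\ 0\le s\le1 .$$
By (8) with $k=1$, we have $R(p\omega)=(1+O(\epsilon^{3/4}))R(\omega)$ for $\|p-I\|\le\epsilon$, outside a set of measure $O(\epsilon^{1/4})$. So $1_{\{R\le t\}}$ is $(C,\frac14)$-regular with $C$ independent of $t$. ∎
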